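\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{at}{Theorem}
\renewcommand{\theat}{\Alph{at}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\scsltitle}[2]{\par\smallskip\noindent\textsc{#1}\ \textsl{#2}}
\newcommand{\Fhat}{\hat F}
\newcommand{\calC}{\mathcal C}
\newcommand{\calU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[A short proof of the Diamond Theorem]{A short proof of the Diamond
Theorem for free profinite groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bary-Soroker's Diamond Theorem by a change of basis in an open
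subgroup. The proof needs neither wreath products nor the Diamond Theorem
in infinite rank.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent A closed subgroup of a free profinite group need not be free.
In infinite rank, Haran's Diamond Theorem \cite{H2}, the group theoretic
twin of his theorem on Hilbertian fields \cite{H1}, says that the subgroup
is free if it contains the intersection of two closed normal subgroups
without containing either of them. Bary-Soroker \cite{BS} obtained the
finite rank version, thereby solving \cite[Problem~25.4.9]{FrJ}:

\begin{at}\label{thmA}
Let $2\le e<\infty$ and let $M$ be a closed subgroup of infinite index in
$F=\Fhat_e$. Suppose that $F$ has closed normal subgroups $M_1$ and $M_2$
such that $M$ contains $M_1\cap M_2$ but contains neither $M_1$ nor $M_2$.
Then $M\cong\Fhat_\omega$.
\end{at}

The proof in \cite{BS} follows Haran in inducing embedding problems from
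$M$ to an open subgroup of $F$ by means of twisted wreath products. To
control the number of generators of these products, it distinguishes cases
according to whether $M$, $MM_1$, and $MM_2$ are ``sparse'' or
``abundant''. Some of the cases rest on Haran's theorem in infinite rank
or on the following theorem of Jarden \cite[Prop.~1.3]{Jar}:

\begin{at}\label{thmB}
Let $2\le e<\infty$ and let $N\le M$ be closed subgroups of infinite index
in $\Fhat_e$, with $N$ normal in $\Fhat_e$. Then every open subgroup of
$M$ that does not contain $N$ is isomorphic to $\Fhat_\omega$.
\end{at}

The later version for surface groups \cite{BSZ} follows the same plan, and
we know of no other proof of Theorem~\ref{thmA}.

The proof given here uses none of these tools. Its main point is that
\emph{every open subgroup of $F$ of index at least $4$ which contains
neither $M_1$ nor $M_2$ has a basis $x,y,\ldots$ with $x\in M_1$ and
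$y\in M_2$} (Proposition~\ref{prop:basis}). It follows that some open
subgroup $H\ge M$ has a basis element, namely $x$ or $[x,y]$, all of whose
$H$-conjugates lie in $M$. The pigeonhole principle then solves every
finite embedding problem for $M$. Since only commutators are involved, a
weaker hypothesis suffices:

\begin{at}\label{thmC}
Theorem~\ref{thmA} remains true if the condition $M_1\cap M_2\le M$ is
replaced by $[M_1,M_2]\le M$.
\end{at}

The closest earlier work in method is that of Shusterman \cite{Sh}. He
proves that a closed subgroup of infinite index in $\Fhat_e$ is free if it
contains the normal closure of a nontrivial finite word in some basis
\cite[Thm.~1.2]{Sh}. Our Section~2 amounts to a direct proof of that
theorem for the words $x$ and $[x,y]$, and its pigeonhole step is taken
from \cite[Prop.~3.1]{Sh}. Gasch\"utz's lemma is used in
\cite[Prop.~2.3]{Sh} to place basis elements in one normal subgroup, and
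the idea of exploiting a failure of Schreier's formula in a quotient of
$F$ goes back to Lubotzky and van den Dries \cite{LvD}. What we add is the
basis adapted to two normal subgroups at once, and the resulting reduction
of the Diamond Theorem to a single commutator.

The only results quoted in the proof are the three classical facts of
Remark~\ref{rem:facts}. The last section recovers Theorem~\ref{thmB} and
the applications given in \cite{BS}.

\section{Gasch\"utz's lifting trick}

\noindent We construct the adapted basis by lifting generators twice.
Homomorphisms are continuous, $\langle S\rangle$ is the closed subgroup
generated by $S$, and the rank of a finitely generated profinite group is
its least number of generators. We put $[x,y]=xyx^{-1}y^{-1}$.

\begin{remark}[Free profinite groups]\label{rem:facts}
Let $E$ be a free profinite group with a finite basis $X$.
\begin{enumerate}
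\item Every $|X|$-tuple that generates $E$ is a basis of $E$
\cite[Lemma~3.3.5(b)]{RZ}.

\item (Nielsen--Schreier.) Let $H$ be an open subgroup of $E$. The
\emph{coset graph} of $H$ has the cosets $v=Hg$, $g\in E$, as vertices,
and an edge $(v,x)$ from $v$ to $vx$, labelled $x$, for each $v$ and each
$x\in X$. It is connected. Choose a spanning tree $T$, and let $t_v$ be
the word read along the path in $T$ from $H$ to $v$, where an edge
traversed backwards contributes the inverse of its label. Put
\[
b(v,x)=t_v\,x\,t_{vx}^{-1}.
\]
Then $b(v,x)=1$ for the edges in $T$, and the family of the $b(v,x)$
indexed by the remaining edges is a basis of $H$, called a
\emph{Schreier basis}. In particular,
\begin{equation}\label{eq:schreier}
\rank(H)-1=(E:H)(\rank(E)-1).
\end{equation}
For the passage from abstract to profinite free groups see
\cite[Prop.~17.6.2]{FrJ} or \cite[Prop.~2.1]{Sh}.

\item (Iwasawa.) Let $M$ be a profinite group of rank at most $\aleph_0$,
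for instance a closed subgroup of $E$. Suppose that for all epimorphisms
$\mu\colon M\to A$ and $\alpha\colon B\to A$ with $B$ finite there is an
epimorphism $\gamma\colon M\to B$ with $\alpha\circ\gamma=\mu$. Then
$M\cong\Fhat_\omega$ \cite[Cor.~24.8.3]{FrJ}.
\end{enumerate}
\end{remark}

The next statement is Gasch\"utz's lemma with a set $S$ of generators held
fixed. For finite groups it can be found in \cite[\S2.2]{CLR}. We include
the proof, which is Roquette's counting argument for the case
$S=\emptyset$ \cite[Lemma~17.7.2]{FrJ}.

\begin{lemma}\label{lem:gaschutz}
Let $G$ be a profinite group, $K$ a closed normal subgroup, $S$ a subset
of $G$, and $\mathbf a,\mathbf b\in G^n$. Suppose that
$\langle S,\mathbf a\rangle K=G$ and $\langle S,\mathbf b\rangle=G$. Then
$\langle S,\mathbf a'\rangle=G$ for some
$\mathbf a'\in a_1K\times\cdots\times a_nK$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is finite. Let $\calU$ be the set of subgroups $U$
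with $S\subseteq U$ and $UK=G$. For $U\in\calU$ and for
$\mathbf c\in G^n$ with $\langle S,\mathbf c\rangle K=G$, let
$f_U(\mathbf c)$ be the number of $\mathbf c'\in\prod_i c_iK$ with
$\langle S,\mathbf c'\rangle=U$. Each coset $c_iK$ meets $U$ in
$|U\cap K|$ elements, and $\langle S,\mathbf c'\rangle\in\calU$ for all
$\mathbf c'\in\prod_i c_iK$. Hence
\[
\sum_{V\in\calU,\ V\le U}f_V(\mathbf c)=|U\cap K|^n.
\]
By induction on $|U|$, the number $f_U(\mathbf c)$ does not depend on
$\mathbf c$. Therefore $f_G(\mathbf a)=f_G(\mathbf b)\ge1$.

In general, for each open normal subgroup $L$ of $G$, the set of
$\mathbf a'\in\prod_i a_iK$ with $\langle S,\mathbf a'\rangle L=G$ is
closed, and it is nonempty by the finite case. These sets shrink with $L$,
so by compactness they have a common point $\mathbf a'$. It satisfies
$\langle S,\mathbf a'\rangle=G$.
\end{proof}

\begin{proposition}\label{prop:basis}
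Let $2\le e<\infty$ and let $M_1,M_2$ be closed normal subgroups of
$F=\Fhat_e$. Let $E$ be an open subgroup with $(F:E)\ge4$ that contains
neither $M_1$ nor $M_2$. Then $E$ has a basis $x,y,z_3,\ldots,z_d$ with
$x\in M_1$ and $y\in M_2$.
\end{proposition}

\begin{proof}
Put $d=\rank(E)$ and $K_i=E\cap M_i$. By \eqref{eq:schreier}, $d\ge5$.
The group $EM_i$ is open in $F$, hence free, and $(EM_i:E)\ge2$. Since
$E/K_i\cong EM_i/M_i$, formula \eqref{eq:schreier} for the pair
$E\le EM_i$ gives
\begin{equation}\label{eq:drop}
\rank(E/K_i)\le\rank(EM_i)\le1+\frac{d-1}{2}\le d-2,\qquad i=1,2.
\end{equation}

By \eqref{eq:drop}, some $d$-tuple with first entry $1$ generates $E$
modulo $K_1$. Lemma~\ref{lem:gaschutz}, with $K=K_1$ and $S=\emptyset$,
turns it into generators $x,b_2,\ldots,b_d$ of $E$ with $x\in K_1$.

Again by \eqref{eq:drop}, some $(d-1)$-tuple with first entry $1$
generates $E$ modulo $K_2$. Apply Lemma~\ref{lem:gaschutz} to it, with
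$K=K_2$, $S=\{x\}$, and $\mathbf b=(b_2,\ldots,b_d)$. We obtain generators
$x,y,z_3,\ldots,z_d$ of $E$ with $y\in K_2$. By
Remark~\ref{rem:facts}(a), they form a basis.
\end{proof}

\section{Loops and squares}

\noindent The rest of the proof consists of two observations on coset
graphs. Loops give a criterion for freeness, and the square traced by a
commutator gives an element to which the criterion applies.

\begin{lemma}\label{lem:loops}
Let $H$ be a free profinite group of finite rank, $z$ a member of a basis
of $H$, and $M$ a closed subgroup of infinite index that contains
$hzh^{-1}$ for all $h\in H$. Then $M\cong\Fhat_\omega$.
\end{lemma}

\begin{proof}
Let $\mu\colon M\to A$ and $\alpha\colon B\to A$ be epimorphisms with $B$
finite. Choose an open normal subgroup $L$ of $H$ so small that
$M\cap L\le\Ker(\mu)$ and $(H:ML)\ge|B|$. Put $U=ML$, and extend $\mu$ to
a homomorphism $\mu'\colon U\to A$ that is trivial on $L$.

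For every $h\in H$ we have $hzh^{-1}\in U$, that is, $Uhz=Uh$. So all
edges labelled $z$ in the coset graph of $U$ are loops, and none of them
lies in a spanning tree. Hence a Schreier basis $Y$ of $U$ contains the
$(H:U)$ distinct elements $t_vzt_v^{-1}$. They belong to $M$, so
$|Y\cap M|\ge|B|$.

By the pigeonhole principle, $\mu'$ takes one value $a\in A$ on at least
$|B|/|A|=|\alpha^{-1}(a)|$ elements of $Y\cap M$. Map these elements
\emph{onto} $\alpha^{-1}(a)$, and map every other $u\in Y$ to any element
of $\alpha^{-1}(\mu'(u))$. This defines a homomorphism
$\gamma\colon U\to B$ with $\alpha\circ\gamma=\mu'$. The group $\gamma(M)$
contains a coset of $\Ker(\alpha)$, hence $\Ker(\alpha)$ itself, and
$\alpha(\gamma(M))=\mu(M)=A$. Thus $\gamma(M)=B$, and
Remark~\ref{rem:facts}(c) applies.
\end{proof}

The second lemma is an instance of the familiar fact that a closed path
which crosses some edge exactly once represents a basis element of the
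fundamental group of a graph.

\begin{lemma}\label{lem:square}
Let $x,y$ be distinct members of a finite basis of a free profinite group
$E$, and let $H$ be an open subgroup with $[x,y]\in H$ and $x\notin H$.
Then $[x,y]$ is a member of a basis of $H$.
\end{lemma}

\begin{proof}
Since $[x,y]\in H$, we have $Hxy=Hyx$. Hence the edges
\[
\eps_1=(H,x),\quad \eps_2=(Hx,y),\quad \eps_3=(Hy,x),\quad \eps_4=(H,y)
\]
form a closed path in the coset graph of $H$:
\[
H\xrightarrow{\ x\ }Hx\xrightarrow{\ y\ }Hxy=Hyx
\xleftarrow{\ x\ }Hy\xleftarrow{\ y\ }H.
\]
As $x\ne y$ and $Hx\ne H$, the edge $\eps_4$ differs from
$\eps_1,\eps_2,\eps_3$. These three edges join the endpoints of $\eps_4$,
so the graph stays connected when $\eps_4$ is removed. Choose a spanning
tree that omits $\eps_4$, and let $Y$ be its Schreier basis. The factors
$t_v$ cancel in pairs and $t_H=1$, so
\[
b(\eps_1)\,b(\eps_2)\,b(\eps_3)^{-1}\,b(\eps_4)^{-1}=[x,y].
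\]
Here $b(\eps_4)\in Y$, while each of $b(\eps_1),b(\eps_2),b(\eps_3)$ is
either $1$ or a member of $Y$ other than $b(\eps_4)$. Replacing
$b(\eps_4)$ by $[x,y]$ in $Y$ therefore gives generators of $H$. By
Remark~\ref{rem:facts}(a), they form a basis.
\end{proof}

We now prove Theorem~\ref{thmC}. It contains Theorem~\ref{thmA}, because
$[M_1,M_2]\le M_1\cap M_2$.

\begin{theorem}[Diamond Theorem]\label{thm:diamond}
Let $2\le e<\infty$, let $M$ be a closed subgroup of infinite index in
$F=\Fhat_e$, and let $M_1,M_2$ be closed normal subgroups of $F$. If $M$
contains $[M_1,M_2]$ but contains neither $M_1$ nor $M_2$, then
$M\cong\Fhat_\omega$.
\end{theorem}

\begin{proof}
The group $M$ is the intersection of the open subgroups that contain it.
Hence one of them, say $E$, has index at least $4$ and contains neither
$M_1$ nor $M_2$. Proposition~\ref{prop:basis} gives a basis $x,y,\ldots$
of $E$ with $x\in M_1$ and $y\in M_2$.

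\scsltitle{Case A:}{$M$ contains every $E$-conjugate of $x$.} Apply
Lemma~\ref{lem:loops} with $H=E$ and $z=x$.

\scsltitle{Case B:}{Some $E$-conjugate of $x$ lies outside $M$.}
Conjugating the whole basis by an element of $E$ preserves the conditions
$x\in M_1$ and $y\in M_2$, so we may assume that $x\notin M$. Choose an
open subgroup $H$ with $M\le H\le E$ and $x\notin H$. The element
$z=[x,y]$ and all its conjugates lie in $[M_1,M_2]\le M$. By
Lemma~\ref{lem:square}, $z$ is a member of a basis of $H$. So
Lemma~\ref{lem:loops} gives $M\cong\Fhat_\omega$.
\end{proof}

\section{Applications}

\noindent Jarden's theorem was not used above, so it can now be read off
as a special case, as is done for surface groups in \cite[\S4.2]{BSZ}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $M_0$ be an open subgroup of $M$ with $N\not\le M_0$. Choose an open
normal subgroup $L$ of $\Fhat_e$ with $M\cap L\le M_0$. Then
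$N\cap L\le M_0$, and $L\not\le M_0$ because $M_0$ has infinite index in
$\Fhat_e$. By Theorem~\ref{thm:diamond}, $M_0\cong\Fhat_\omega$.
\end{proof}

The remaining two deductions are those of \cite[\S3]{BS}. Let $\calC$ be a
Melnikov formation, that is, a class of finite groups closed under
quotients, normal subgroups, and extensions. By \cite[Lemma~17.4.10]{FrJ},
the free pro-$\calC$ group $\Fhat_m(\calC)$ is the maximal pro-$\calC$
quotient of $\Fhat_m$, and the kernel of $\Fhat_m\to\Fhat_m(\calC)$ has no
nontrivial quotient in $\calC$.

\begin{theorem}
Let $2\le e<\infty$, let $M$ be a closed pro-$\calC$ subgroup of infinite
index in $\Fhat_e(\calC)$, and let $M_1,M_2$ be closed normal subgroups of
$\Fhat_e(\calC)$. If $M$ contains $[M_1,M_2]$ but contains neither $M_1$
nor $M_2$, then $M\cong\Fhat_\omega(\calC)$.
\end{theorem}

\begin{proof}
Let $R$ be the kernel of $\Fhat_e\to\Fhat_e(\calC)$. The preimages
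$\hat M,\hat M_1,\hat M_2$ of $M,M_1,M_2$ satisfy the hypotheses of
Theorem~\ref{thm:diamond}, so $\hat M\cong\Fhat_\omega$. An epimorphism
from $\hat M$ onto a group in $\calC$ maps $R$ onto a normal subgroup.
That subgroup lies in $\calC$, so it is trivial. Hence the pro-$\calC$
group $M\cong\hat M/R$ is the maximal pro-$\calC$ quotient of $\hat M$,
which is $\Fhat_\omega(\calC)$.
\end{proof}

\begin{theorem}
Let $K$ be a PAC field with $\Gal(K)\cong\Fhat_e$, where $2\le e<\infty$,
and let $K_1,K_2$ be Galois extensions of $K$. Suppose that $L$ is a field
with $K\subseteq L\subseteq K_1K_2$, $[L:K]=\infty$, and
$L\not\subseteq K_i$ for $i=1,2$. Then $L$ is Hilbertian.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:diamond}, with $M=\Gal(L)$ and $M_i=\Gal(K_i)$, gives
$\Gal(L)\cong\Fhat_\omega$. Algebraic extensions of PAC fields are PAC
\cite[Cor.~11.2.5]{FrJ}, and a PAC field with absolute Galois group
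$\Fhat_\omega$ is Hilbertian \cite[Cor.~27.3.3]{FrJ}.
\end{proof}

\end{document}
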